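# The Critical Relay Rate of Primitive Relay Channels with Asymmetric and Correlated Outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a primitive relay channel $p(y,t|x)$, the receiver observes $Y$, and a relay observes $T$ and reaches the receiver over a noiseless link of rate $R_0$. Cover asked for the smallest $R_0$ at which the capacity equals $\max I(X;Y,T)$. Earlier general answers assume that $Y$ and $T$ are conditionally independent and satisfy a symmetry or nondegeneracy condition, under which compress-and-forward (CAF) is optimal. We give a single-letter answer for every channel with positive transition probabilities and a unique capacity-achieving input, with no assumption of symmetry or independence. In general the relay must both decode and compress, and the best split is given by a linear program.

The same formula holds, with zeros allowed, for every binary-input channel, and for every channel with rate-limited state information at the receiver whose optimal input is unique. For the channel $Y=TX+N$ of Tandon and Ulukus, the critical rate is $0.844$ bits, where the cut-set bound gives $0.094$. Finally, we show that the formula can fail when the optimal input is not unique.

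## I. Introduction

The capacity $C(R_0)$ of a primitive relay channel [3] increases from $\max I(X;Y)$ to $C(\infty)=\max I(X;Y,T)$ as the link rate grows. Cover [1] asked for the critical rate

$$R_0^*=\inf\{R_0: C(R_0)=C(\infty)\}.$$

He stated the question for outputs that are conditionally i.i.d. given $X$. That case was solved for Gaussian channels in [5], for binary symmetric channels in [6], and for all discrete channels by Liu [7]. For conditionally independent outputs with different laws, El Gamal, Gohari and Nair [8] showed that CAF attains $R_0^*$ when $p(y|x)$ has full row rank. Liu [7] obtained $R_0^*=H(T|Y)$ under another nondegeneracy condition. These hypotheses exclude the channels on which decoding lowers the critical rate. For instance, if $Y$ is constant, the relay should decode everything.

For correlated outputs, $R_0^*$ is known in special classes where the whole capacity is known, such as degraded [4], deterministic [9] and modulo-sum [10] channels. Tandon and Ulukus [2] studied the class in which $T$ is a channel state independent of $X$, for which Ahlswede and Han [11] had conjectured that CAF is optimal. They found $R_0^*$ for an erasure channel with two states and gave a lower bound for the rest of the class. Their capacity bound was later improved in [8].

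In this paper, we determine $R_0^*$ for every positive channel with a unique optimal input, and for broad classes of channels with zeros. The optimal scheme is Cover and El Gamal's combination of partial decoding and compression [4, Theorem 7]. Our contribution is the converse.

The difficulty is that an arbitrary code has no designated layer for the relay to decode, so we have to construct one. We consider the linear functionals of the codeword that an observer can estimate almost exactly, and prove that this subspace asymptotically does not depend on the channel noise. The subspace, together with the values of its functionals, serves as the decoded layer. Section VII gives a channel on which the auxiliary-variable bound of [8, Proposition 1] is not tight and this construction gives the answer.

## II. Relay Channel Model

The alphabets $\mathcal X,\mathcal Y,\mathcal T$ are finite, every output letter is reachable, and the channel $p(y,t|x)$ is memoryless. A uniform message is mapped to $X^n$. The relay sends $J=f(T^n)$, which takes at most $e^{nR_0}$ values, and the receiver decodes from $(Y^n,J)$. Capacity is defined with vanishing average error probability. Logarithms are natural, except that examples are stated in bits.

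An input pmf is *optimal* if it maximizes $I(X;Y,T)$. All optimal inputs induce the same output pmf $Q(y,t)$, and $D(p(\cdot|x)\|Q)\le C(\infty)$ for every $x$. Equality holds on $\mathcal X^*$, the union of the supports of the optimal inputs. Hence a pmf on $\mathcal X^*$ is optimal exactly when its output is $Q$.

Define $\psi_{yt}(x)=p(y,t|x)-Q(y|t)p(t|x)$ and the polytope

$$\mathcal K=\Big\{\text{pmfs } u \text{ on }\mathcal X^*:\ \sum_x u(x)\psi_{yt}(x)=0\ \text{ for all } y,t\Big\}.$$

These are the inputs under which the law of $Y$ given $T$ is still $Q(y|t)$.

## III. A Single-Letter Expression for the Critical $R_0$

Call a joint pmf $p(u,x)p(y,t|x)p(v|u,t)$ on finite alphabets *admissible* if $p(x)$ is optimal and

$$I(U;Y|T)=0,\qquad I(X;T|U,V,Y)=0. \tag{1}$$

The first condition says that every posterior $p(\cdot|u)$ lies in $\mathcal K$. Let

$$R_{\rm DC}=\inf I(U,V;T|Y), \tag{2}$$

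where the infimum is over admissible pmfs.

**Theorem 1.** *Every primitive relay channel satisfies $R_0^*\le R_{\rm DC}$. Equality holds in each of the following cases.*

- *(a) All $p(y,t|x)$ are positive and the optimal input is unique.*
- *(b) The vertices of $\mathcal K$ have pairwise disjoint supports.*
- *(c) All $Q(y,t)$ are positive and every element of $\mathcal K$ is optimal.*

Case (a) is the main result and is proved in Section V. Cases (b) and (c) are proved in Section IV.

The inequality follows from standard superposition and Wyner–Ziv coding [4], [19]. The relay decodes a cloud center $U^n$ of rate just below $I(U;T)$. It conveys the cloud center by binning, at rate $I(U;T)-I(U;Y)=I(U;T|Y)$. It then describes $T^n$ by $V^n$ at rate $I(V;T|U,Y)$, and the receiver decodes a satellite codeword of rate just below $I(X;Y,V|U)$. By (1), the total rate approaches

$$I(U;T)+I(X;Y,V|U)=I(U;Y,T)+I(X;Y,T|U)=C(\infty).$$

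For positive channels, (2) is a linear program. Let $u$ be an input under which every $(y,t)$ has positive probability. Write $t\sim_u t'$ if, for every $y$, the outputs $(y,t)$ and $(y,t')$ give the same posterior on $X$. For a positive channel this says that, for each $y$, the ratio $p(y,t|x)/p(y,t'|x)$ is constant on the support of $u$. Let $[t]_u$ be the class of $t$, and let $\Phi(u)=H(T\mid [T]_u,Y)$ under input $u$. Then

$$R_{\rm DC}=H_Q(T|Y)-\max\sum_u\lambda_u\Phi(u), \tag{3}$$

where the maximum is over mixtures $\sum_u\lambda_u u$ of vertices of $\mathcal K$ that form an optimal input.

To see this, note that for given $U$ the second condition in (1) holds exactly when $(U,V)$ determines $[T]_U$. So $V=[T]_U$ is the best choice. Moreover, the law of $T$ given $([T]_u,Y,X)$ does not depend on $X$ in the support of $u$, and a smaller support gives larger classes. Therefore $\Phi$ is convex, and vertices suffice.

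## IV. A New Lower Bound for All Primitive Relay Channels

Fix $R_0>R_0^*$ and a sequence of codes with $n\to\infty$, rates tending to $C(\infty)$, and vanishing error probability. We have

$$
\begin{aligned}
nC(\infty)-o(n)&\le I(X^n;Y^n,J)\\
&\le nC(\infty)-D(P_{Y^nT^n}\|Q^n)-I(X^n;T^n|Y^n,J),
\end{aligned}
$$

where the first line is Fano's inequality and the second uses $D(p(\cdot|x)\|Q)\le C(\infty)$, as in [14]. Thus

$$D(P_{Y^nT^n}\|Q^n)=o(n),\qquad I(X^n;T^n|Y^n,J)=o(n). \tag{4}$$

Pass to a subsequence along which the average law of the $X_i$ converges. By concavity of mutual information, the limit is optimal. Hence the expected number of $i$ with $X_i\notin\mathcal X^*$ is $o(n)$. Together with (4), the convergence also gives $H(T^n|Y^n)\ge nH_Q(T|Y)-o(n)$.

Fix $\gamma\in(0,1)$, and put each index in a random set $S$ independently with probability $\gamma$. Let $A_i=Y_i$ for $i\notin S$ and $A_i=T_i$ for $i\in S$. We take $\mathcal Y$ and $\mathcal T$ disjoint, so that $A^n$ reveals $S$. Write $\omega_i=(A_i,T_i)$ and $\omega=(\omega_1,\dots,\omega_n)$. A subscript $-i$ omits coordinate $i$.

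By (4) and the chain rule,

$$\delta_n:=\mathbb E\,D\Big(P_{Y_S|\omega}\,\Big\|\prod_{i\in S}Q(\cdot|T_i)\Big)=o(n). \tag{5}$$

We then have

$$
\begin{aligned}
I(X^n;T^n|J,A^n)&\le I(Y_S;T^n|J,A^n)+I(X^n;T^n|J,Y^n,A^n)\\
&\le\delta_n+I(X^n;T^n|J,Y^n)=o(n).
\end{aligned}\tag{6}
$$

Here we used that the product measure in (5) is a function of $A^n$, and that $A^n$ is a function of $T^n$ once $(S,Y^n)$ is given. Since $H(J)\le nR_0$, we also have

$$H(T^n|J,A^n)\ge n\big(H_Q(T|Y)-R_0-\gamma\log|\mathcal T|\big)-o(n). \tag{7}$$

**Lemma 1.** *Suppose that $\Gamma\to X^n\to(Y^n,T^n,S)$ is a Markov chain and $I(\Gamma;X^n|\omega)=o(n)$. Then for all $y,t$,*

$$\frac1n\sum_i\mathbb E\big(\mathbb E[\psi_{yt}(X_i)\mid\Gamma,\omega_{-i}]\big)^2\to0 .$$

*Proof.* Conditioning also on $\Gamma$ increases (5) by $I(\Gamma;Y_S|\omega)\le I(\Gamma;X^n|\omega)$. Divergence from a product measure is at least the sum of the marginal divergences, so

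$$\gamma\sum_i\mathbb E\,D\big(P_{Y_i|T_i,\Gamma,\omega_{-i}}\,\big\|\,Q(\cdot|T_i)\big)=o(n).$$

The conditional mean in the lemma equals $P(t|\Gamma,\omega_{-i})\big(P(y|t,\Gamma,\omega_{-i})-Q(y|t)\big)$. Pinsker's inequality completes the proof. ∎

**Theorem 2.** *For every channel and every $R>R_0^*$, there is a finite joint pmf $p(u,x)p(y,t|x)p(w|u,t)$ in which $U$ takes values in the vertices of $\mathcal K$, $p(x|u)=u(x)$, $p(x)$ is optimal, and*

$$I(X;T|W,Y)=0,\qquad I(W;T|Y)\le R .$$

*Proof.* Choose $R_0>R_0^*$ and $\gamma$ with $R_0+\gamma\log|\mathcal T|\le R$. Let $i$ be a uniform index, and set

$$(X,Y,T)=(X_i,Y_i,T_i),\qquad \hat U=(i,\omega_{-i}),\qquad W=(i,J,T^{i-1},A_{-i}).$$

Then $\hat U\to X\to(Y,T)$, and $W$ is a function of $(\hat U,T)$. The chain rule gives

$$(1-\gamma)nI(X;T|W,Y)\le I(X^n;T^n|J,A^n),\qquad(1-\gamma)nH(T|W,Y)=H(T^n|J,A^n).$$

By Lemma 1 with constant $\Gamma$, and by compactness, the expected distance of $p(\cdot|\hat U)$ from $\mathcal K$ tends to zero. Replace this posterior by a nearest point of $\mathcal K$, keeping the channel and the map defining $W$. The joint law changes by $o(1)$ in total variation. Conditional entropies of $T$ then change by $o(1)$, whatever the size of the conditioning alphabet.

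Write the new posterior as a mixture of vertices, and let $U$ be the vertex drawn. Then $\hat U\to U\to X\to(Y,T)$, so $W\to(U,T)\to(X,Y)$. The support lemma [19] bounds the alphabet of $W$ independently of $n$, while preserving $p(u,t)$, $H(T|W,Y)$ and $H(T|W,X,Y)$. By (6) and (7), any limit point has the required properties. ∎

*Proof of Theorem 1(b).* Here $U$ is a function of $X$. So $I(X;T|W,Y)=0$ gives both $I(U;T|W,Y)=0$ and $I(X;T|U,W,Y)=0$. The choice $V=W$ is therefore admissible, and $I(U,V;T|Y)=I(W;T|Y)\le R$. ∎

*Proof of Theorem 1(c).* Here $U$ is independent of $(Y,T)$. With $\ell_{yt}(x)=p(y,t|x)/Q(y,t)$, we have $\sum_xu\,\ell_{yt}=1$ for all $u\in\mathcal K$. Let $\mathcal T_w=\{t:p(w,t)>0\}$ and $u_{wt}=\mathbb E[U|W=w,T=t]\in\mathcal K$. Then $p(\cdot|w,y,t)=u_{wt}\ell_{yt}$.

Fix $y$ and $t,t'\in\mathcal T_w$, and abbreviate the corresponding factors as $u,\ell,u',\ell'$. Since $I(X;T|W,Y)=0$, we have $u\ell=u'\ell'$. The cut-and-paste identity for Hellinger distance [15] gives

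$$\sum_x\big(\sqrt{u\ell'}-\sqrt{u'\ell}\big)^2=2-2\sum_x\sqrt{u\ell\cdot u'\ell'}=0 .$$

Thus $u\ell'=u'\ell=u\ell$, that is, $\ell_{yt}=\ell_{yt'}$ on the support of $u_{wt}$. Almost surely the support of $u_{WT}$ contains that of $U$, so $\mathcal T_W\subseteq V:=[T]_U$. Bounding entropy by cross-entropy,

$$H(T|W,Y)\le\mathbb E\log\frac{Q(\mathcal T_W|Y)}{Q(T|Y)}\le\mathbb E\log\frac{Q(V|Y)}{Q(T|Y)}=H(T|U,V,Y).$$

The pair $(U,V)$ is admissible, so $R_{\rm DC}\le R$. ∎

## V. The Converse for Positive Channels with a Unique Optimal Input

We now prove Theorem 1(a), keeping the codes and the parameter $\gamma$ of Section IV. Constants $K$ depend only on the channel and $\gamma$, and any further dependence is shown by a subscript.

### A. Notation

Let $P^*$ be the optimal input and $d=|\mathcal X^*|$. The rows $p(\cdot|x)$, $x\in\mathcal X^*$, are linearly independent, since a linear dependence could be added to $P^*$ without changing its output. Hence there is a function $\zeta(\omega_i)\in\mathbb R^d$ for which

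$$\xi(x):=\mathbb E[\zeta(\omega_i)\mid X_i=x]$$

is the unit vector $e_x$ whenever $x\in\mathcal X^*$. Put $\xi_i=\xi(X_i)$. Put $h_i=(\log p(Y_i,T_i|x))_{x\in\mathcal X^*}$ for $i\notin S$, and $h_i=0$ for $i\in S$. Stack these into vectors $\xi,h\in\mathbb R^{dn}$. As in [7], this represents the log-likelihood as an inner product.

For random $dn\times dn$ matrices, let $\tau(M)=n^{-1}\mathbb E\operatorname{tr}M$ and $\|M\|_q=\tau(|M|^q)^{1/q}$. These norms satisfy Hölder's inequality. We write $M_{ij}$ for the $d\times d$ blocks.

With $G$ an independent standard Gaussian vector, define the mean-square error matrix

$$M_\epsilon(\xi|\mathcal F)=\mathbb E\big[\operatorname{Cov}(\xi\mid\mathcal F,\sqrt\epsilon\,\xi+G)\,\big|\,\mathcal F\big],$$

and similarly for $h$. Its quadratic form at $z$ is the least mean-square error in estimating $\langle z,\xi\rangle$. This gives three properties.

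- (M1) $0\preceq M_\epsilon\preceq I/\epsilon$.
- (M2) If $\mathcal F\subseteq\mathcal F'$, then $\mathbb E[M_\epsilon(\xi|\mathcal F')\mid\mathcal F]\preceq M_\epsilon(\xi|\mathcal F)$.
- (M3) If two conditional laws satisfy $\mu\le K\mu'$, their matrices satisfy $M\preceq KM'$.

Fix $\epsilon>0$. Give each coordinate an independent Poisson clock of rate one, and let $\mathcal E_r$ be the set of coordinates that have rung by time $r$. Take $r$ uniform on $[0,\epsilon]$, and set

$$\Theta=(r,\mathcal E_r,X_{\mathcal E_r}),\qquad \mathcal G=(J,A^n,\Theta).$$

Revealing a few random input letters in this way is the pinning method of [16].

### B. An orthogonality lemma

The first step shows that the relay's message can leave $h$ uncertain only in directions in which $\xi$ is essentially known.

**Lemma 2.** $\beta_n:=\tau\big(M_\epsilon(\xi|\mathcal G)\,M_\gamma(h|\mathcal G)\big)\to0$.

*Proof.* The derivative in $r$ of $I(X^n;T^n|J,A^n,\mathcal E_r,X_{\mathcal E_r})$ is $-\sum_iI(X_i;T^n|J,A^n,\mathcal E_r,X_{\mathcal E_r})$. Integrating and using (6), we get $\sum_iI(X_i;T^n|\mathcal G)=o(n)$. Let bars denote means given $\mathcal G$. By Pinsker's inequality,

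$$\mathbb E\langle\xi,h\rangle-\mathbb E\langle\bar\xi,\bar h\rangle=o(n). \tag{8}$$

Now condition on $\mathcal G$. The law of $(X^n,T^n)$ has the form

$$P=f_1(x^n)f_2(t^n)e^{L(x^n,t^n)},\qquad L=\sum_{i\notin S}\log p(Y_i,t_i|x_i).$$

For any coupling $P'$ of the two marginals of $P$, the terms $f_1,f_2$ cancel in $D(P'\|P)\ge0$, leaving

$$\mathbb E_{P'}L-\mathbb E_PL\le I_{P'}(X^n;T^n)-I_P(X^n;T^n)\le I_{P'}(X^n;T^n). \tag{9}$$

We choose $P'$ as follows. Let $G,G'$ be standard Gaussian vectors with coordinatewise correlation $\rho\in(0,\frac12)$. Draw $\xi$ from its marginal, independently of $(G,G')$, and draw $X'^n$ from the posterior given $\sqrt\epsilon\,\xi+G$. Using independent randomness, generate $T'^n$ in the same way from $\sqrt\gamma\,h+G'$. The marginals are correct, and

$$I(X'^n;T'^n)\le I(G;G')\le dn\rho^2 .$$

Let $\xi',h'$ be the corresponding vectors. The Jacobian of the posterior mean of $\xi$ is $\sqrt\epsilon$ times the posterior covariance. Gaussian integration by parts therefore gives

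$$\mathbb E[\xi'G^{\top}]=\sqrt\epsilon\,M_\epsilon(\xi|\mathcal G),\qquad \mathbb E[h'G'^{\top}]=\sqrt\gamma\,M_\gamma(h|\mathcal G).$$

Expand $\mathbb E[\xi'|G]$ and $\mathbb E[h'|G']$ in Hermite polynomials. Terms of degree $k$ have correlation $\rho^k$, so

$$\mathbb E\langle\xi',h'\rangle\ge\langle\bar\xi,\bar h\rangle+\rho\sqrt{\epsilon\gamma}\,\operatorname{tr}\big(M_\epsilon(\xi|\mathcal G)M_\gamma(h|\mathcal G)\big)-K\rho^2n .$$

Finally, $|L-\langle\xi,h\rangle|\le K\,\#\{i:x_i\notin\mathcal X^*\}$. Averaging (9) over $\mathcal G$ and using (8), we obtain $\rho\sqrt{\epsilon\gamma}\,\beta_n\le K\rho^2+o(1)$. Let $n\to\infty$ and then $\rho\to0$. ∎

### C. A rigidity lemma

The next lemma adapts to matrices the pairing of the $4/3$ and $4$ norms familiar from Friedgut's junta theorem [17].

**Lemma 3.** *For each $n$, let $\omega_1,\dots,\omega_n$ be independent given $\Xi$, with each value in a fixed finite alphabet having conditional probability at least $p_0>0$. Let $\omega^s$ result from resampling each coordinate at rate one for time $s$. Let $F=F(\Xi,\omega)$ be a symmetric $dn\times dn$ matrix with $0\preceq F\preceq I$. Suppose that*

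1. *changing one coordinate of $\omega$ changes $F$ by at most $a_n\to0$ in operator norm;*
2. *for some $K_1$, $\limsup_n\|F(\omega^s)-F(\omega)\|_1\le K_1s$ for every $s\in(0,1)$.*

*Then $\|F-\mathbb E[F|\Xi]\|_2\to0$.*

*Proof.* Let $w_k$ be the squared $2$-norm of the degree-$k$ part of the Efron–Stein decomposition of $F$ given $\Xi$. Then $\sum_kw_k\le d$, and the resampling semigroup multiplies the degree-$k$ part by $e^{-ks}$.

Fix $\eta\in(0,1)$ and put

$$\bar F(\omega)=\mathbb E[F(\omega^\eta)\mid\Xi,\omega],\qquad\Delta_s=\bar F(\omega^s)-\bar F(\omega).$$

Let $\nabla_j$ be the change in $\bar F$ when coordinate $j$ is resampled, and let $\mathcal L\bar F=\sum_j\mathbb E_j\nabla_j$, where $\mathbb E_j$ averages over the new value. The decomposition gives $\|\Delta_s\|_2^2\le K_\eta s$ and $\|\mathcal L\bar F\|_2\le K_\eta$. In operator norm, $\Delta_s$ is at most $1$ and $\nabla_j$ is at most $a_n$.

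We also have, pointwise,

$$\sum_j\nabla_j^2\preceq K_\eta I. \tag{10}$$

Indeed, fix $\omega$ and the new values. Then $\nabla_jz=\mathbb E[F(\omega^\eta)z\,\chi_j(\omega_j^\eta)]$, where $1+\chi_j$ is the likelihood ratio of the time-$\eta$ kernels started at the new and old values. The $\chi_j$ are independent, centered, and bounded in terms of $\eta$ and $p_0$. Bessel's inequality gives $\sum_j|\nabla_jz|^2\le K_\eta|z|^2$, which is (10).

Expanding the fourth power and using $\operatorname{tr}(\Delta\nabla\Delta\nabla)\le\operatorname{tr}(\Delta^2\nabla^2)$, we get

$$
\begin{aligned}
\frac{d}{ds}\tau(\Delta_s^4)&=\sum_j\tau\big((\Delta_s+\nabla_j)^4-\Delta_s^4\big)\\
&\le4\|\Delta_s\|_2\|\mathcal L\bar F\|_2+6\sum_j\tau(\Delta_s^2\nabla_j^2)+5a_n\sum_j\tau(\nabla_j^2)\\
&\le K_\eta(\sqrt s+a_n),
\end{aligned}
$$

where $\nabla_j$ is evaluated at $\omega^s$ and the last step uses (10). Hence $\|\Delta_s\|_4\le K_\eta s^{3/8}+o(1)$.

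Since $F(\omega^s)-F(\omega)$ has operator norm at most $1$, Hölder's inequality gives

$$2\sum_k(1-e^{-ks})e^{-k\eta}w_k=\tau\big((F(\omega^s)-F(\omega))\Delta_s\big)\le(K_1s)^{3/4}K_\eta s^{3/8}+o(1).$$

Divide by $1-e^{-s}$, let $n\to\infty$, and then let $s\to0$. As $\frac34+\frac38>1$, we find that $\sum_{k\ge1}e^{-k\eta}w_k\to0$. On the other hand,

$$2\sum_k(1-e^{-k\eta})w_k=\|F(\omega^\eta)-F(\omega)\|_2^2\le K_1\eta+o(1).$$

Therefore $\limsup_n\sum_{k\ge1}w_k\le K_1\eta$, and $\eta$ is arbitrary. ∎

### D. Extracting the decoded layer

Let $\Sigma=M_\gamma(h|J,A^n,X^n)$.

**Lemma 4.** *There are random variables $\Gamma$ with $\Gamma\to X^n\to(Y^n,T^n,S)$, and functions $B$ and $c$ of $\Gamma$, with $0\preceq B\preceq I$ and $c\in\mathbb R^{dn}$, such that*

$$I(\Gamma;X^n|\omega)=o(n),\qquad\mathbb E|B\xi-c|^2=o(n),\qquad\tau((I-B)\Sigma)\to0. \tag{11}$$

*Proof.* We keep $\epsilon$ fixed until the last step.

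*Step 1: a soft null space.* Let $M=M_\epsilon(\xi|\omega,\Theta)$ and $\Pi=\phi(M)$, where

$$\phi(\lambda)=\frac1{\log(1/\sigma)}\int_{\sigma^2}^{\sigma}\frac{da}{a+\lambda},\qquad 0<\sigma<1 .$$

The function $\phi$ is operator convex, operator decreasing and $[0,1]$-valued. For $K\ge1$ it satisfies

$$\lambda\phi(\lambda)\le\sigma,\qquad1-\phi(\lambda)\le\frac{\lambda}{\sigma^2},\qquad\phi(K\lambda)\ge\phi(\lambda)-\frac{\log K}{\log(1/\sigma)}. \tag{12}$$

In particular, $\phi(1-\phi)\le\min(1,\sigma/\lambda,\lambda/\sigma^2)$. The sum of this bound over $\sigma=e^{-2^k}$, $k\ge1$, is at most $5$ for every $\lambda$. So some $k\in[m,2m]$ gives $\tau(\Pi-\Pi^2)\le5d/m$. Letting $m\to\infty$ slowly, we choose $\sigma=\sigma_n$ such that

$$\sigma\to0,\qquad\beta_n/\sigma^2\to0,\qquad\tau(\Pi-\Pi^2)\to0. \tag{13}$$

*Step 2: $\Sigma$ is carried by $\Pi$.* Write $M^h=M_\gamma(h|\mathcal G)$. Since $\mathcal G$ is a function of $(\omega,\Theta)$, (M2) and (12) give

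$$\tau((I-\Pi)M^h)\le\tau(MM^h)/\sigma^2\le\beta_n/\sigma^2\to0 .$$

Let $\Lambda$ be the spectral projection of $M^h$ onto eigenvalues at least $\nu>0$. By (M1),

$$\Sigma\preceq2\Lambda\Sigma\Lambda+2(I-\Lambda)\Sigma(I-\Lambda)\preceq\frac{2}{\gamma\nu}M^h+2(I-\Lambda)\Sigma(I-\Lambda).$$

As $\Sigma=M_\gamma(h|\mathcal G,X^n)$, (M2) gives $\tau((I-\Lambda)\Sigma)\le d\nu$. Since $\nu$ is arbitrary,

$$\tau((I-\Pi)\Sigma)\to0. \tag{14}$$

*Step 3: $\Pi$ does not depend on the noise.* We apply Lemma 3 with $\Xi=(X^n,\Theta)$. By positivity, changing one $\omega_j$ changes the posterior of $X^n$ by a bounded factor. Hypothesis 1 follows from (M3) and (12).

For hypothesis 2, define $\Pi^+$ like $\Pi$, but with the inputs on $\mathcal E_{r+s}$ revealed. By (M2) and the operator Jensen inequality, $\mathbb E[\Pi^+|\omega,\Theta]\succeq\Pi$. Hence

$$\|(I-\Pi^+)\Pi\|_2^2\le\tau(\Pi^2(I-\Pi^+))\le\tau(\Pi^2(I-\Pi))\to0 .$$

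Together with (13), this shows that $\Pi^+-\Pi$ differs from the positive semidefinite matrix $(I-\Pi)\Pi^+(I-\Pi)$ by $o(1)$ in $2$-norm. Let $q(r)\in[0,d]$ be the value of $\tau(\Pi)$ at a fixed level $r$. Then

$$\|\Pi^+-\Pi\|_1\le\tau(\Pi^+-\Pi)+o(1)=\frac1\epsilon\int_0^\epsilon\big(q(r+s)-q(r)\big)dr+o(1)\le\frac{d}{\epsilon}\,s+o(1).$$

Form $\omega^s$ by resampling the coordinates that ring during $(r,r+s]$. The inputs there are revealed in $\Pi^+$, so $\Pi^+$ is the same for $\omega$ and $\omega^s$. The triangle inequality gives hypothesis 2 with $K_1=2d/\epsilon$. We conclude that

$$\|\Pi-\mathbb E[\Pi|X^n,\Theta]\|_2\to0. \tag{15}$$

*Step 4: a common variable.* We extract an approximate common part of $X^n$ and $\omega$, in the sense of [18]. Given $\Theta$, run the stationary Markov chain

$$\omega^{[0]}=\omega,\quad X^{[0]}=X^n,\quad\omega^{[1]},\quad X^{[1]},\quad\omega^{[2]},\ \dots$$

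that alternately draws a fresh channel output and a posterior sample. Let $g_k=I(\omega^{[0]};\omega^{[k]}|\Theta)\le Kn$. For $k\ge1$, data processing gives

$$I(\omega^{[k]};X^n|\omega,\Theta)=I(\omega^{[k]};X^n|\Theta)-g_k\le g_{k-1}-g_k .$$

For some $k\le m'$ this is at most $Kn/m'$. Set $\Gamma_0=(\Theta,\omega^{[k]})$ and $B=\Pi(\omega^{[k]},\Theta)$.

Consecutive outputs in the chain are conditionally i.i.d. given $\Theta$ and the codeword between them. By (15), if $m'\to\infty$ slowly enough, then

$$\|B-\Pi\|_2\to0,\qquad I(\Gamma_0;X^n|\omega)\le K\epsilon n+o(n).$$

With (14) and (M1), this gives $\tau((I-B)\Sigma)\to0$.

*Step 5: the value of $B\xi$.* Let $Z=\sqrt\epsilon\,\xi+G$ and $\hat\xi=\mathbb E[\xi|\omega,\Gamma_0,Z]$. By (M1), (M2) and (12),

$$\frac1n\mathbb E|B(\xi-\hat\xi)|^2\le\tau\big(BM_\epsilon(\xi|\omega,\Gamma_0)\big)\le\tau(\Pi M)+\frac{\|B-\Pi\|_1}{\epsilon}\to0 .$$

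Put $c=B\xi+\sqrt\epsilon\,G'$ with a fresh Gaussian vector $G'$, and put $\Gamma=(\Gamma_0,c)$. The Gaussian capacity bound gives

$$I(c;X^n|\omega,\Gamma_0)\le I(Z;X^n|\omega,\Gamma_0)+\frac{\mathbb E|B(\xi-\hat\xi)|^2}{2\epsilon}\le K\epsilon n+o(n).$$

Also $\mathbb E|B\xi-c|^2=d\epsilon n$. Thus (11) holds up to normalized errors $K\epsilon+o(1)$, with $K$ independent of $\epsilon$. Letting $\epsilon=\epsilon_n\to0$ slowly proves the lemma. ∎

### E. Single-letterization

Let $\tilde Z=\sqrt\gamma\,h+\tilde G$ with fresh standard Gaussian noise. Define

$$U_i=(B_{ii},B_{ii}\xi_i),\qquad\mathcal H_i=(J,A_{-i},X^n,\Gamma,\tilde Z_{-i}),$$

and let $\pi_i$ be the conditional pmf of $T_i$ given $\mathcal H_i$. For a uniform index $i$, the tuple $(B_{ii},\pi_i,X_i,Y_i,T_i)$ lies in a fixed compact space. Along a subsequence it converges in law to some $(\mathsf B,\pi,X,Y,T)$.

Put $U=(\mathsf B,\mathsf Be_X)$. In the limit, $X\sim P^*$, and $U\to X\to(Y,T)$ with the given channel. Also $P(T=t|\pi)=\pi(t)$, so $\pi(T)>0$ almost surely. We establish three facts.

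*First, $p(\cdot|U)\in\mathcal K$ almost surely.* Fix $\theta\in\mathbb R^d$ and a continuous function $g$. For a given $i$, put $b_j=B_{ji}\theta$. Then

$$\sum_j|b_j|^2\le|\theta|^2,\qquad\langle\theta,B_{ii}\xi_i\rangle=\langle\theta,(B\xi)_i\rangle-\sum_{j\ne i}\langle b_j,\xi_j\rangle .$$

With $\mathrm i=\sqrt{-1}$, define

$$\varrho_j=1+\sum_{x\in\mathcal X^*}\zeta_x(\omega_j)\big(e^{-\mathrm ib_j(x)}-1\big).$$

Given $(X^n,\Gamma)$, the $\varrho_j$ are independent, with variances at most $K|b_j|^2$. The conditional mean of $\varrho_j$ equals $e^{-\mathrm i\langle b_j,\xi_j\rangle}$ if $X_j\in\mathcal X^*$, and is within $K|b_j|^2$ of it otherwise. Therefore

$$\Psi_i=g(B_{ii})\,e^{\mathrm i\langle\theta,c_i\rangle}\prod_{j\ne i}\varrho_j$$

has second moment bounded uniformly in $i$ and $n$. It is a function of $(\Gamma,\omega_{-i})$. By (11), Lemma 1 and Cauchy–Schwarz,

$$\frac1n\sum_i\mathbb E[\psi_{yt}(X_i)\Psi_i]\to0 .$$

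We evaluate this average by conditioning on $(X^n,\Gamma)$. Since $\sum_i|B_{ji}\theta|^2\le d|\theta|^2$ for each $j$, the $o(n)$ letters outside $\mathcal X^*$ contribute an error of $o(1)$. By (11), replacing $c$ by $B\xi$ also contributes $o(1)$. In the limit,

$$\mathbb E\big[\psi_{yt}(X)\,g(\mathsf B)\,e^{\mathrm i\langle\theta,\mathsf Be_X\rangle}\big]=0\qquad\text{for all }g,\theta .$$

Hence $\mathbb E[\psi_{yt}(X)|U]=0$, as claimed. We write $\sim_U$ for the relation defined by $p(\cdot|U)$.

*Second, $V=[T]_U$ is a function of $(U,\pi)$.* Fix $\kappa>0$, and let $\Omega$ be block diagonal with blocks $\Omega_i=\kappa(B_{ii}+\kappa I)^{-1}$. By (M1), $\Sigma\preceq2B/\gamma+2(I-B)\Sigma(I-B)$. So (11) gives

$$\tau(\Omega\Sigma)\le2d\kappa/\gamma+o(1). \tag{16}$$

Fix $y,t,t'$, and let $v(x)=\log\big(p(y,t|x)/p(y,t'|x)\big)$ on $\mathcal X^*$. Because $\Gamma\to X^n\to\omega$, the quantity $\mathbb E\operatorname{tr}(\Omega_i\Sigma_{ii})$ is the least mean-square error in estimating $\Omega_i^{1/2}h_i$ from $(\mathcal H_i,A_i,\tilde Z_i)$.

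Given $\mathcal H_i$ and either $T_i=t$ or $T_i=t'$, the pair $(A_i,\tilde Z_i)$ has density at least $1/K$ on $\{y\}\times\{|z|\le1\}$. On this set, the two corresponding values of $h_i$ differ by $v$. Consequently,

$$\mathbb E\operatorname{tr}(\Omega_i\Sigma_{ii})\ge K^{-1}\,\mathbb E\big[\min(\pi_i(t),\pi_i(t'))\,v^{\top}\Omega_iv\big].$$

Combining this with (16) and passing to the limit, we get

$$\mathbb E\big[\min(\pi(t),\pi(t'))\,v^{\top}\kappa(\mathsf B+\kappa I)^{-1}v\big]\le K\kappa .$$

As $\kappa\to0$, the matrix on the left tends to the projection onto $\ker\mathsf B$. Thus, almost surely, $\pi(t)\pi(t')>0$ implies that $v=\mathsf Bz$ for some $z$. Then $v(x)=\langle z,\mathsf Be_x\rangle$ is constant on the support of $p(\cdot|U)$. This holds for every $y$, so $t\sim_Ut'$. The support of $\pi$ therefore lies in one class, and this class contains $T$.

*Third, $H(T|U,V,Y)$ is large.* With $K_0$ depending on the channel but not on $\gamma$, we have

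$$
\begin{aligned}
H(T^n|J,A^n)-o(n)&\le H(T^n|J,A^n,X^n,\Gamma)\\
&\le\tfrac\gamma2\,\mathbb E|h|^2+\sum_iH(T_i|\mathcal H_i,A_i)\\
&\le K_0\gamma n+\sum_iH(T_i|U_i,\pi_i,Y_i).
\end{aligned}
$$

The first line follows from (6) and the Markov chain for $\Gamma$. The second bounds the information carried by $\tilde Z$. The third uses $H(T_i|\mathcal H_i,A_i)=(1-\gamma)H(T_i|\mathcal H_i,Y_i)$ and the fact that $(U_i,\pi_i)$ is a function of $\mathcal H_i$.

Conditional entropy of $T$ is concave in the joint law and upper semicontinuous under weak convergence, since it is an infimum of cross-entropies over continuous positive kernels. By (7) and the second fact,

$$\mathbb E\,\Phi(p(\cdot|U))=H(T|U,V,Y)\ge H(T|U,\pi,Y)\ge H_Q(T|Y)-R_0-\gamma(K_0+\log|\mathcal T|).$$

By the first fact and the convexity of $\Phi$, the left side is at most the maximum in (3). Hence $R_{\rm DC}\le R_0+\gamma(K_0+\log|\mathcal T|)$. Letting $\gamma\to0$ and $R_0\downarrow R_0^*$ proves Theorem 1(a). ∎

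## VI. Comparison with the Cut-set Bound and Known Classes

The cut-set bound gives $R_0^*\ge\min I(X;T|Y)$, with the minimum over optimal inputs. Every admissible pmf satisfies

$$I(U,V;T|Y)=I(X;T|Y)+I(V;T|U,X,Y).$$

The last term, which the cut-set bound omits, is the rate spent on describing the relay's noise.

**Binary inputs.** Here $\mathcal K$ is a single point or the whole simplex. Case (b) thus covers every binary-input channel.

**Full-rank channels.** Suppose that, for each $t$, the nonzero vectors $p(\cdot,t|x)$ are linearly independent. Let $P^*$ be optimal with support $\mathcal X^*$. Then $u\in\mathcal K$ exactly when $u/P^*$ is constant on each component of the bipartite graph $\{(x,t):x\in\mathcal X^*,\ p(t|x)>0\}$. So (b) applies. This class contains the full-rank product channels of [8].

**Rate-limited state information.** If $T$ is independent of $X$, every $u\in\mathcal K$ has output $Q$, so $\mathcal K$ is the set of optimal inputs. Case (b) applies if the optimal input is unique, and case (c) applies if $Q>0$. In both, $U$ is only a time-sharing variable. Thus CAF attains the critical rate, as the conjecture of [11] predicts. We make no claim about smaller link rates.

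Whenever $\mathcal K$ is a single point, the formula becomes

$$R_0^*=\min_{p(v|t):\ I(X;T|V,Y)=0}I(T;V|Y).$$

This is the conditional graph entropy of Orlitsky and Roche [12] for computing the posterior $p(\cdot|Y,T)$ at the receiver. Graph colorings were used for the zero-error version of the problem in [13].

As an example, take $Y=TX+N$ from [2], with $X$ binary and $T,N$ independent uniform bits. The optimal input is uniform, and the two states give different posteriors at $Y=0$. With $H_b$ the binary entropy function,

$$R_0^*=H(T|Y)=\tfrac12+\tfrac38H_b(\tfrac13)\approx0.844\text{ bits}.$$

The cut-set bound gives $0.094$ bits. Since $I(X,V;Y)=I(X;Y)+I(T;V)/4$ here, the bound of [2] gives $0.377$ bits.

## VII. A Channel on Which the Relay Both Decodes and Compresses

Let $X=(X^{(1)},X^{(2)},X^{(3)})\in\{\pm1\}^3$ and

$$Y=X^{(1)}X^{(2)}X^{(3)}N',\qquad T=(k,\ X^{(k)}N).$$

Here $k$ is uniform on $\{1,2,3\}$, and $N,N'$ are signs equal to $-1$ with probability $\delta\in(0,\frac12)$, all independent.

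The rows of this positive channel are linearly independent, and the uniform input is the unique optimum. The constraints defining $\mathcal K$ say that the Fourier coefficients of $u$ of degrees two and three vanish. So $\mathcal K$ is an octahedron, whose vertices are the uniform pmfs on the six faces $\{x^{(k)}=\pm1\}$. On such a face, only the letters $(k,1)$ and $(k,-1)$ are equivalent. By Theorem 1(a) and (3),

$$R_0^*=\log_26-\tfrac13H_b(\delta)\ \text{ bits}.$$

Lossless forwarding needs $\log_26$ bits. The optimal relay decodes a face for each symbol, and discards the observed sign whenever it concerns the coordinate that it already knows.

Theorem 2 does not give this value. Let $T'$ be a conditionally independent copy of $T$, generated from a uniform vertex $U$, and let $W$ be the unordered pair $\{T,T'\}$. Then $I(W;Y|T)=0$, and $I(X;T|W,Y)=0$ by exchangeability. However,

$$I(W;T|Y)=\log_26-P(T\ne T')<\log_26-\tfrac23 .$$

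The same $W$ shows that [8, Proposition 1] permits the rate $C(\infty)$ at this smaller link rate.

## VIII. Discussion

Uniqueness cannot be dropped from Theorem 1(a), even for conditionally independent outputs. Let the input be $(b,k,z)\in\{\pm1\}^5\times\{1,2\}\times\{\pm1\}$, and put

$$a(b)=\sum_{j=1}^52^{-j}b_j,\qquad f_1(b)=b_1b_2b_3,\qquad f_2(b)=b_3b_4b_5 .$$

The outputs $T$ and $Y=(Y^{(1)},Y^{(2)},Y^{(3)})$ are four conditionally independent signs with means

$$\mathbb ET=a(b),\qquad\mathbb EY^{(k)}=\tfrac12f_k(b),\qquad\mathbb EY^{(3-k)}=0,\qquad\mathbb EY^{(3)}=z\,g(b).$$

Choose $g(b)\in[0,1)$ so that all rows have the same entropy. The channel is positive, and the uniform input gives a uniform output, so $Q$ is uniform.

Since $a$ is injective, the two relay letters are equivalent under $u$ only if $b$ is constant on the support of $u$. In that case $\mathbb E[f_1(b)Y^{(1)}+f_2(b)Y^{(2)}]=\frac12$, so $Y$ is not uniform and $u\notin\mathcal K$. By (3), $R_{\rm DC}=1$ bit.

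Now use the channel twice, with inputs $(b,1,z_1)$ and $(Ub,2,z_2)$, where $U\in\{\pm1\}$, $b$, $z_1$ and $z_2$ are independent and uniform. The monomials $f_1$, $f_2$ and $f_1f_2$ are orthogonal to all polynomials of degree at most two. Hence $(Y_1,Y_2)$ is uniform and independent of $(U,T_1,T_2)$. The pair $(T_1,T_2)$ is also uniform, so this input is optimal.

Given $U$ and the inputs, $T_1$ and $UT_2$ are i.i.d. Therefore $V=T_1+UT_2$ is admissible for the two-letter channel. Its cost is $2-P(V=0)$ bits, and $P(V=0)=\frac12(1-\mathbb Ea^2)>\frac13$. Thus

$$R_0^*<\tfrac56<1=R_{\rm DC}.$$

The proof in Section V fails for this channel because its rows are linearly dependent, so the unbiased estimator $\zeta$ does not exist.

## IX. Conclusions

We determined Cover's critical rate for all positive primitive relay channels with a unique optimal input, and showed that partial decoding followed by compression attains it. The formula also holds for all binary-input channels, and for the state-dependent channels of [2] when the optimal input is unique or $Q$ is positive.

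The result is not a formula for all channels, since it can fail without uniqueness. We do not know whether it holds for every channel with a unique optimal input. The remaining case is that of channels with zero transition probabilities for which the vertices of $\mathcal K$ have overlapping supports.

## References

[1] T. M. Cover, "The capacity of the relay channel," in *Open Problems in Communication and Computation*, Springer, 1987.

[2] R. Tandon and S. Ulukus, "A new upper bound on the capacity of a class of primitive relay channels," arXiv:0810.0747.

[3] Y.-H. Kim, "Coding techniques for primitive relay channels," *Proc. Allerton Conf.*, 2007.

[4] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, 25(5), 1979.

[5] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, 65(1), 2019.

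[6] L. P. Barnes, X. Wu, and A. Özgür, "A solution to Cover's problem for the binary symmetric relay channel: Geometry of sets on the Hamming sphere," *Proc. Allerton Conf.*, 2017.

[7] J. Liu, "Minoration via mixed volumes and Cover's problem for general channels," arXiv:2012.14521.

[8] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[9] Y.-H. Kim, "Capacity of a class of deterministic relay channels," *IEEE Trans. Inf. Theory*, 54(3), 2008.

[10] M. Aleksic, P. Razaghi, and W. Yu, "Capacity of a class of modulo-sum relay channels," arXiv:0704.3591.

[11] R. Ahlswede and T. S. Han, "On source coding with side information via a multiple-access channel and related problems in multi-user information theory," *IEEE Trans. Inf. Theory*, 29(3), 1983.

[12] A. Orlitsky and J. R. Roche, "Coding for computing," *IEEE Trans. Inf. Theory*, 47(3), 2001.

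[13] Y. Chen and N. Devroye, "Zero-error relaying for primitive relay channels," *IEEE Trans. Inf. Theory*, 63, 2017.

[14] S. Shamai and S. Verdú, "The empirical distribution of good codes," *IEEE Trans. Inf. Theory*, 43(3), 1997.

[15] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, 68(4), 2004.

[16] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 19(4), 2008.

[17] E. Friedgut, "Boolean functions with low average sensitivity depend on few coordinates," *Combinatorica*, 18(1), 1998.

[18] P. Gács and J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, 2, 1973.

[19] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
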